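\documentclass[reqno]{amsproc}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{url,hyperref}
\usepackage[margin=2.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathsf{H}}
\newcommand{\W}{\mathsf{W}}
\DeclareMathOperator{\rk}{rank}

\title[Elation quadrangles with Hermitian parameters]{Every elation generalised quadrangle of order $(q^3,q^2)$, $q$ odd, is dual Hermitian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elation generalised quadrangle, Kantor family, Hermitian quadrangle}
\subjclass[2020]{51E12, 05B25, 20D15}

\begin{document}

\begin{abstract}
The Hermitian quadrangle $\h(4,q^2)$ and its dual are the only known generalised quadrangles of orders $(q^2,q^3)$ and $(q^3,q^2)$. We show that, for every odd prime power $q$, the dual of $\h(4,q^2)$ is the only elation generalised quadrangle of order $(q^3,q^2)$. Nothing is assumed about the elation group. We also show that $\h(4,p^2)$ is the only elation generalised quadrangle of order $(p^2,p^3)$ when $p$ is an odd prime.
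\end{abstract}

\maketitle

\section{Introduction}

Up to duality and Payne derivation, every known finite generalised quadrangle arises from a construction of Kantor \cite{Kantor}. A \emph{Kantor family} of type $(s,t)$ in a group of order $s^2t$ consists of $t+1$ pairs of subgroups $A_i\le A_i^*$, of orders $s$ and $st$, such that
\[
A_iA_j\cap A_l=1\quad\text{and}\quad A_i^*\cap A_j=1\qquad\text{for distinct } i,j,l.
\]
The cosets of these subgroups form a generalised quadrangle of order $(s,t)$, and the quadrangles so obtained are precisely the \emph{elation generalised quadrangles} \cite[Section 8.2]{FGQ}. They include the classical quadrangles and their duals. The known examples have order $(q,q)$, $(q,q^2)$, $(q^2,q)$, $(q^2,q^3)$ or $(q^3,q^2)$. Non-classical examples are known for each of the first three types, whereas $\h(4,q^2)$ and its dual are the only known quadrangles of the last two.

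In the hope of finding new quadrangles, Shult and Thas \cite{ShultThas} built them from configurations in polar spaces. Special sets of $\h(3,q^2)$ give order $(q^2,q^2)$, and $1$-systems of $\W(5,q)$ with the BLT-property give order $(q^2,q^3)$. For $q$ odd both configurations are now known to be unique, the second by Thas \cite{Thas07} and the first by Bamberg and Kealley \cite{BK}. These theorems concern Kantor families of a prescribed shape in a prescribed group. The question behind them is whether \emph{any} Kantor family of a given type yields a new quadrangle.

Complete answers are known when a parameter is prime. Bloemen, Thas and Van Maldeghem \cite{BTVM} proved that an elation generalised quadrangle of order $(p,t)$ is classical. Bamberg, Penttila and Schneider \cite{BPS} proved that one of order $(s,p)$ is classical or a flock quadrangle. For general prime powers, the published classifications that we know of assume more about the group or its action; see, for example, Hachenberger \cite{Hachenberger} and the work of K.~Thas \cite{KThas} on skew translation quadrangles.

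Our main result settles one of the five types in odd characteristic.

\begin{theorem}\label{main}
Let $q$ be an odd prime power. Every elation generalised quadrangle of order $(q^3,q^2)$ is isomorphic to the dual of $\h(4,q^2)$.
\end{theorem}

The proof shows a little more: up to isomorphism, exactly one group of order $q^8$ has a Kantor family of this type, and the family is unique up to automorphisms. For the other Hermitian type we settle the prime case.

\begin{theorem}\label{second}
Let $p$ be an odd prime. Every elation generalised quadrangle of order $(p^2,p^3)$ is isomorphic to $\h(4,p^2)$.
\end{theorem}

\section{Setup and proof of the main result}

Suppose that subgroups $B_i$ of a finite abelian group $B$ satisfy $B_i+B_j=B$ for $i\ne j$. Their annihilators in the dual group then meet pairwise trivially, so
\begin{equation}\label{pack}
\sum_i\bigl(|B:B_i|-1\bigr)\le |B|-1.
\end{equation}

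\subsection{Representations}
Let $H$ have a Kantor family of type $(s,t)$. By a \emph{representation} we always mean an irreducible unitary one. Given a representation $\rho$, let $P_i$ and $P_i^*$ be the orthogonal projections onto the vectors fixed by $A_i$ and by $A_i^*$.

\begin{lemma}\label{types}
Every nontrivial representation of $H$ satisfies
\begin{equation}\label{basic}
P_i\sum_{j\ne i}P_j=\frac ts\,(P_i-P_i^*),
\end{equation}
and is of exactly one of the following kinds.
\begin{itemize}
\item \emph{External}: every $P_i$ is zero.
\item \emph{Tangent at $i$}: $P_i=P_i^*\ne0$, and $P_j=0$ for $j\ne i$.
\item \emph{Secant}: every $P_i^*$ is zero, at least two $P_i$ are nonzero, and $\sum_iP_i$ is $1+t/s$ times a projection.
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $i$, the sets $A_i^*$ and $A_iA_j$ ($j\ne i$) meet pairwise in $A_i$, and by counting they cover $H$. Summing $\rho$ over them gives \eqref{basic}. For $j\ne i$ we have $H=A_i^*A_j$, so $P_i^*\rho(g)P_j$ does not depend on $g$, and its average over $g$ is zero. If $P_i^*\ne0$, irreducibility gives $P_j=0$, and then $P_i=P_i^*$ by \eqref{basic}. If every $P_i^*$ is zero, then \eqref{basic} shows that $X=\sum_iP_i$ satisfies $X^2=(1+t/s)X$, and that it is impossible for exactly one $P_i$ to be nonzero.
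\end{proof}

The \emph{block} of a secant representation is the set of $i$ with $P_i\neq0$. Note that the covering of $H$ just used determines each $A_i^*$ from the subgroups $A_j$.

For the rest of this section, $q=p^h$ is odd and $G$ is a group of order $q^8$ with a Kantor family of type $(q^3,q^2)$, indexed by a set $I$ of size $q^2+1$. Call a normal subgroup $N$ \emph{flat} if $A_iN=A_i^*N$ for all $i$.

\begin{lemma}\label{flat}
A normal subgroup $N$ is flat if and only if no secant representation is trivial on $N$. In particular, $G'$ is flat. If a flat subgroup acts by scalars in a secant representation $\rho$, then $\rho$ has degree $q^2$, its block has size $q+1$, and each $P_i$ has rank at most $1$.
\end{lemma}

\begin{proof}
The difference $|G:A_iN|-|G:A_i^*N|$ is the sum of $(\deg\rho)\rk(P_i-P_i^*)$ over the representations of $G/N$. This gives the first statement. A linear character cannot be secant, since $1+1/q$ is not an integer.

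Let $N$ be flat and act by scalars in a secant representation $\rho$ of degree $d$, with a block of size $n$. Take $i\ne j$ in the block, and unit vectors $u,u'$ fixed by $A_i,A_j$ respectively. As $G=A_iNA_j$, the number $|\langle\rho(g)u',u\rangle|^2$ does not depend on $g$, and so it equals $1/d$ by Schur orthogonality. In particular $u$ and $u'$ can never be orthogonal, so $P_i$ and $P_j$ have rank $1$. Taking traces in \eqref{basic} gives $n-1=d/q$. Taking the trace of $\sum_iP_i$ shows that $q+1$ divides $n$. The only power of $p$ which is at most $q^2$ and congruent to $-1$ modulo $q+1$ is $q$. Hence $d=q^2$ and $n=q+1$.
\end{proof}

\subsection{The top of the lower central series}
Let $G_3=[G',G]$ and $G_4=[G_3,G]$. Write $V=G/G'$ additively, let $E_i$ be the image of $A_i$ in $V$, and let $\Omega$ be the character group of $G'/G_3$. Put
\[
v=|V|,\qquad w=|\Omega|,\qquad e_i=|E_i|\le q^3,\qquad x_i=v/e_i,\qquad g_i=|A_i\cap G_3|.
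\]
All of these are powers of $p$. Since $G'$ is flat, $E_i$ is also the image of $A_i^*$. So $E_i\ne V$, and $E_i+E_j=V$ for $i\ne j$. By \eqref{pack} we have $v\ge pq^2$.

Each $\theta\in\Omega$ defines an alternating pairing $\theta([a,b])$ on $V$. Let $R_\theta$ be its radical, and write $|V:R_\theta|=d_\theta^2$. By the character theory of groups of class two, there are $v/d_\theta^2$ representations \emph{over} $\theta$, that is, in which $G'$ acts by the scalar $\theta$. Each has degree $d_\theta$, and its character vanishes outside the preimage of $R_\theta$. Call $\theta$ \emph{secant} if one of them is secant. Let $\Omega_i$ be the group of those $\theta$ which are trivial on $A_i\cap G'$, and let $S(\theta)=\{i:\theta\in\Omega_i\}$. Then
\begin{equation}\label{omega}
|\Omega_i|=w\,g_ie_i/q^3.
\end{equation}

\begin{lemma}\label{forms}
Let $1\ne\theta\in\Omega$ and $d=d_\theta$.
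\begin{enumerate}
\item At most $d+1$ of the $E_i$ are totally isotropic for $\theta$, and these include the $E_i$ with $i\in S(\theta)$. If there are at least two, then each has an image of order $d$ in $V/R_\theta$.
\item The sum of $\rk P_i$ over the representations over $\theta$ is $x_i/d$ if $i\in S(\theta)$, and $0$ otherwise. For a given $i$, either all or none of those with $P_i\ne0$ are secant.
\item For $i\ne j$, the number of representations over $\theta$ with $P_i\ne0$ and $P_j\ne0$ is $1$ if $\theta$ is trivial on $A_iA_j\cap G'$, and $0$ otherwise.
\item If $\theta$ is secant, then $d=q^2$ and $\sum_{i\in S(\theta)}1/e_i\le(q+1)/q^2$. If $\theta$ is not secant and $|S(\theta)|\ge2$, then $\sum_{i\in S(\theta)}1/e_i\le1/d$ and $|S(\theta)|\le v/d^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The images have order at most $d$, and any two generate $V/R_\theta$. So they have order $d$ and meet pairwise trivially.

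(2) The group $G'$ has $x_i$ orbits on $G/A_i$. The permutation character of each orbit contains $\theta$ once if $i\in S(\theta)$, and not at all otherwise. This gives the first claim. In the same way, the sum of $\rk P_i^*$ is $x_i/d$ or $0$, which gives the second.

(3) The sum of $\rk P_i\cdot\rk P_j$ is the dimension of the space of functions $f$ on $G$ with $f(azgb)=\theta(z)f(g)$ for all $a\in A_i$, $z\in G'$, $b\in A_j$. As $G=A_iG'A_j$, this dimension is as stated.

(4) If $|S(\theta)|\ge2$ and $i\in S(\theta)$, then by (1) the character of a representation over $\theta$ vanishes on $A_i$ outside a subgroup of index $d$. Hence $\rk P_i\le1$. Now sum (2) over $i$, and apply Lemmas \ref{types} and \ref{flat}.
\end{proof}

Let $\sigma_0$ be the maximum of $\min(d+1,q^3/d)$ over all powers $d$ of $p$. Then $q+1\le\sigma_0\le q^{3/2}+1$, and $\sigma_0=q+1$ if $q$ is prime. By Lemma \ref{forms},
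\begin{equation}\label{sigma0}
|S(\theta)|\le\sigma_0\qquad\text{whenever $\theta\ne1$ is not secant.}
\end{equation}
Let $J=\{i:e_i\ge q^2\}$. If some $\theta$ is secant, then $x_j\ge q^2$ for at least two indices $j$, and so $J=I$, because $e_i\ge x_j$ for $i\ne j$.

\begin{lemma}\label{cases}
One of the following holds:
\begin{itemize}
\item[(A)] $|J|\ge q^2$;
\item[(B)] $q\ge9$, $\ \frac58q^2+1<|J|<q^2$, and $|S(\theta)|\le q^2/9$ for all $\theta\ne1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that two indices $i,j$ lie outside $J$. Then $pq^2\le v\le e_ie_j\le q^4/p^2$, so $q\ge p^2\ge9$. Each index $l\notin J$ has $x_l\ge pv/q^2$. By \eqref{pack},
\[
|I\setminus J|\le\frac{v-1}{pv/q^2-1}\le\frac{pq^2-1}{p^2-1}<\frac38q^2.
\]
No $\theta$ is secant, so $n=|S(\theta)|$ satisfies $n(n-1)^2\le v\le q^4/9$ by Lemma \ref{forms}. If $n>q^2/9$, this gives $n\le q$, which is impossible for $q\ge9$.
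\end{proof}

Put $C=q^2+q$ if $J=I$, and $C=q^2$ otherwise. For each $\theta\ne1$, the sum of $1/e_i$ over $S(\theta)\cap J$ is at most $C/q^3$. This is clear if $|S(\theta)|\le q$; otherwise $d_\theta\ge q$ and Lemma \ref{forms}(4) applies. Summing over $\theta$,
\begin{equation}\label{count}
\sum_{i\in J}\frac{|\Omega_i|-1}{e_i}\le\frac{C(w-1)}{q^3}.
\end{equation}
By \eqref{omega}, it follows that $\sum_{i\in J}g_i\le C+(q|J|-C)/w$. Let $D=\{i:A_i\cap G_3=1\}$ and $\delta=|D|$. Since $g_i\ge3$ outside $D$, we have $2\delta\ge3|J|-\sum_{i\in J}g_i$. Therefore
\begin{equation}\label{lower}
2\delta\ge\begin{cases}2q^2-q+3-(q^3-q^2)/w&\text{in case (A)},\\[2pt]
(3-q/w)|J|-q^2&\text{in case (B)}.\end{cases}
\end{equation}
In both cases, $w\ge3q$ implies $\delta>q^2/3$.

If $G_3\ne1$, we can also bound $\delta$ from above. For a nontrivial character $\lambda$ of $G_3/G_4$, define a nontrivial homomorphism
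\[
\phi_\lambda:V\to\Omega,\qquad \phi_\lambda(c)(z)=\lambda([z,c])\quad(z\in G').
\]
Let $\Lambda=\phi_\lambda(V)$, $\mu=|\Lambda|$ and $u_i=|\Lambda:\phi_\lambda(E_i)|$. Let $\sigma$ be the maximum of $|S(\theta)|$ over $1\ne\theta\in\Lambda$.

\begin{lemma}\label{jacobi}
The kernel of $\phi_\lambda$ is totally isotropic for every $\theta\in\Lambda$, and so $d_\theta\le\mu$. If $i\in D$, then $\phi_\lambda(E_i)\le\Omega_i$. At most $(\mu-1)/2$ indices have $u_i>1$, and
\begin{align}
2\delta&\le2\sigma+\mu-1,\label{upper1}\\
\delta(\delta-\sigma-1)&\le\sigma(\mu-1).\label{upper2}
\end{align}
\end{lemma}

\begin{proof}
We have $[a,b,c][b,c,a][c,a,b]\in G_4$. If $a$ and $b$ lie in the kernel, then $\lambda$ is trivial on the last two factors, and hence on the first. If $i\in D$, then $[A_i\cap G',A_i]=1$, which gives the second claim. It follows from this and \eqref{pack} that
\[
\sum_{i\in I}(u_i-1)\le\mu-1,\qquad \sum_{i\in D}(\mu/u_i-1)\le\sigma(\mu-1).
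\]
So at most $(\mu-1)/2$ indices have $u_i>1$, and at most $\sigma$ indices in $D$ have $u_i=1$. This proves \eqref{upper1}. By the Cauchy--Schwarz inequality, $\mu\delta^2\le(\mu-1+\delta)(\sigma(\mu-1)+\delta)$, which rearranges to \eqref{upper2}.
\end{proof}

\begin{lemma}\label{wlarge}
We have $w\ge3q$.
\end{lemma}

\begin{proof}
Suppose that $w\le q$. As $v\le q^6$, we have $G_3\ne1$. Let $L$ be the set of $i$ for which there is some $\lambda\ne1$ such that $E_i$ is totally isotropic for every $\theta\in\phi_\lambda(V)$. For $i\in L$, the sum of $1/(d_\theta+1)$ over the nontrivial $\theta\in\phi_\lambda(V)$ is at least $(\mu-1)/(\mu+1)\ge1/2$. So $|L|\le2(w-1)$ by Lemma \ref{forms}(1).

We claim that $i\in L$ whenever $\Omega_i=1$, that is, whenever $G'=(A_i\cap G')G_3$. The normal subgroup $M=A_iG'$ contains $A_i^*$, so $A_i$ lies in a maximal subgroup $M_0$ of $M$. Now $[G',M]\le M_0$, whereas $G_3\not\le M_0$ because $M=A_iG_3$. Hence $[G',M]<G_3$, and by nilpotence $[G',M]G_4<G_3$. Choose $\lambda\ne1$ trivial on $[G',M]G_4$. Then $E_i\le\ker\phi_\lambda$, and the claim follows from Lemma \ref{jacobi}.

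Now fix any $\lambda\ne1$. Each $i\in D$ with $u_i=1$ lies in $L$, so $|L\cup D|\le\frac52(q-1)$. Every other $i\in J$ has $|\Omega_i|\ge3$ and $g_i\ge3$, and so contributes at least $2w/q^3$ to \eqref{count}. Thus
\[
|J|\le\tfrac12(q-1)(5+C/q).
\]
In case (A) this says that $q^2-5q+8\le0$ or $q^2-4q+5\le0$, both of which are false. In case (B) it says that $q^2-16q+28<0$, so $q=9$. But every index outside $L$ lies in $S(\theta)$ for at least two $\theta\ne1$, and $|S(\theta)|\le9$. So $82\le16+8\cdot9/2$, a contradiction.
\end{proof}

\begin{lemma}\label{gap}
For each nontrivial character $\lambda$ of $G_3/G_4$, either $\mu>q^2$ or $\sigma>\sigma_0$.
\end{lemma}

\begin{proof}
Suppose that $\mu\le q^2$ and $\sigma\le\sigma_0$, and consider case (A) first. As $\mu\le w$, and either $3q\le w\le q^2/3$ or $w\ge q^2$, we have $\mu+(q^3-q^2)/w\le q^2+q-1$. So \eqref{lower} and \eqref{upper1} give
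\[
q^2-2q+5\le2\sigma_0.
\]
The bounds on $\sigma_0$ show that this is false for $q\ge9$ and for $q=5,7$. For $q=3$ equality holds throughout, so $\mu=9$, $\sigma=4$ and $\delta=8$. Then four indices in $D$ have $u_i=1$ and four have $u_i=3$. The first four fill $S(\theta)$ for every $1\ne\theta\in\Lambda$, yet each of the others lies in one of these sets. This is a contradiction.

In case (B) we have $\sigma\le q^2/9$ and $\delta>q^2/3$, so \eqref{upper1} forces $\mu=q^2$. Then $w\ge q^2$, and \eqref{lower} gives $\delta>\frac25q^2+1$. Hence $\delta(\delta-\sigma-1)>\frac25\left(\frac25-\frac19\right)q^4>q^4/9$, contrary to \eqref{upper2}.
\end{proof}

\begin{proposition}\label{top}
Some $\theta\in\Omega$ is secant, $x_i\ge q^2$ for all $i$, and either $v=q^4$ or $vw\ge q^7$.
\end{proposition}

\begin{proof}
Whenever $vw<q^8$, we fix a nontrivial character $\lambda$ of $G_3/G_4$.

Suppose first that $vw\le q^6$. If some $\theta$ is secant, then $v\ge q^4$ and $\mu\le w\le q^2$. By Lemma \ref{gap} and \eqref{sigma0}, there is a secant $\theta\in\Lambda$ with $|S(\theta)|>\sigma_0$. Then $\mu\ge d_\theta=q^2$, so $v=q^4$. Thus there is just one representation over $\theta$, and $|S(\theta)|=q+1\le\sigma_0$, a contradiction.

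If no $\theta$ is secant, then $G_3$ is flat and $\mu>q^2$. The group $G'/G_4$ is abelian, and each of its characters extending $\lambda$ has $\mu$ conjugates under $G$. So the representations in which $G_3$ acts by $\lambda$ have degree at least $\mu$, and there are at most $vw/\mu^2\le q^2/9$ of them. By Lemma \ref{flat} none of them is secant. For each $i\in D$, one of them has $P_i\ne0$ and is therefore tangent at $i$. This contradicts $\delta>q^2/3$.

Hence $vw>q^6$, and $|G:A_iG_3|>q^3\ge|G:A_i^*G_3|$ for every $i$. So $i$ lies in the block of a secant representation of $G/G_3$, and $x_i\ge q^2$ by Lemma \ref{forms}. In particular $J=I$ and $v\ge q^4$.

Finally, suppose that $r=v/q^4>1$ and $vw<q^7$, so that $rw\le q^3/3$. By Lemma \ref{gap}, either $\mu>q^2$ or $\Lambda$ contains a secant character. In both cases $w\ge\mu\ge q^2$. Thus $3\le r\le q/3$, and \eqref{lower} gives $\delta\ge q^2-q+2$. Since $e_i\le rq^2$, the estimate preceding \eqref{count} gives $\sigma\le(q+1)r$. So $3\sigma\le q^2+q$ and $3\sigma\mu\le q^4+q^3$. Now \eqref{upper2} yields
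\[
(q^2-q+2)(2q^2-4q+3)\le q^4+q^3,
\]
which is false for $q\ge9$.
\end{proof}

\subsection{A spread and a central subgroup}

\begin{proposition}\label{spread}
There is a subgroup $Z\ge G'$ of index $q^4$ such that the images of the $A_i$ form a spread of $G/Z$.
\end{proposition}

\begin{proof}
Any two of the images generate $G/Z$, so it is enough that each has order $q^2$. If $v=q^4$, take $Z=G'$. We may therefore assume that $vw\ge q^7$.

Take a secant $\theta$, put $R=R_\theta$, and let $S$ be the union of the blocks of the secant representations over $\theta$. For $i\in S$ put $b_i=x_i/q^2$. By Lemma \ref{forms}(1), we have $b_i=|R:R\cap E_i|$, and any two of the subgroups $R\cap E_i$ generate $R$. By Lemma \ref{forms}(2) and (3), the index $i$ lies in $b_i$ blocks, which have no other index in common. Let $b$ be the least of the $b_i$. Then $|S|\ge bq+1$, and $|R|\le bq$ because $e_i\le q^3$. By \eqref{pack},
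\[
(bq+1)(b-1)\le\sum_{i\in S}(b_i-1)\le bq-1.
\]
So $b=1$, and at most $(q-1)/2$ indices in $S$ have $b_i>1$. Choose $i\ne j$ with $x_i=x_j=q^2$. Let $Z$ be the preimage of $E_i\cap E_j$, which has index $q^4$.

Let $l\ne i,j$. The image of $A_l$ in $G/Z$ has order at least $q^2$, so we are done if $e_l=q^2$. Suppose that $e_l>q^2$. The set $A_iA_j\cap G'$ has $q^6/v$ elements. Its image in the central subgroup $G'/G_3$ of $G/G_3$ is a group, since $(ab)(a'b')\equiv(aa')(b'b)$ when $a'b'\in G'$. Together with $A_l\cap G'$, it generates a subgroup of $G'/G_3$ of order at most $q^9/(ve_l)<w$. Let $\theta'\ne1$ be trivial on this subgroup. By Lemma \ref{forms}(3), $\theta'$ is secant, and $i,j,l\in S(\theta')$. Its radical has index $q^4$ and contains $E_i\cap E_j$, so it equals $E_i\cap E_j$. Lemma \ref{forms}(1) completes the proof.
\end{proof}

Put $Z_i=A_i\cap Z$ and $Z_i^*=A_i^*\cap Z$. As $Z$ is flat, these have orders $q$ and $q^3$. They form a Kantor family of type $(q,q^2)$ in $Z$.

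\begin{proposition}\label{central}
The group $Z$ is elementary abelian and central in $G$, and it has no external representation. For distinct $i,j,l$ we have $(Z_i^*\cap Z_j^*)Z_l^*=Z$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{types} to $Z$. In each nontrivial representation, $\sum_i(P_i+qP_i^*)$ is $q+1$ times a projection. The sum of the traces of these operators, weighted by the degrees, is
\[
(q^2+1)\bigl(q^3-1+q(q-1)\bigr)=(q+1)(q^4-1).
\]
So every one of these projections is the identity. Thus no representation is external, and $Z_i^*$ is the intersection of the kernels of those tangent at $i$. Comparing coefficients in the group algebra also gives
\begin{equation}\label{egg}
q\,|\{i:z\in Z_i\}|+|\{i:z\in Z_i^*\}|=q+1\qquad(1\ne z\in Z).
\end{equation}
Each of the $q^2-1$ nontrivial elements of $Z_i^*\cap Z_j^*$ therefore lies in $q-1$ further subgroups $Z_l^*$. There are $q^2-1$ such $l$, and each triple intersection has order at least $q$. So each has order exactly $q$, which is the last assertion.

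Let $g\in G$ and $j\ne i$. As $G=A_i^*A_j$, we have $(A_i^*)^g\cap A_j=1$, and so $(Z_i^*)^gZ_j=Z$. Hence a $G$-conjugate of a representation of $Z$ tangent at $i$ has $P_j=0$ for all $j\ne i$. It is not external, so it is again tangent at $i$. Thus every $Z_i^*$ is normal in $G$, and by \eqref{egg} so is every $Z_i$. It follows that $Z_i$ commutes with $Z_j$ for $j\ne i$. These $Z_j$ generate $Z$, since their products in pairs cover more than $q^4-q^3-q^2>q^4/3$ elements. So $Z$ is abelian, and we write it additively.

Let $\varepsilon$ be an endomorphism of $Z$ which preserves every $Z_i$ and is not injective. We show that $\varepsilon=0$, as in \cite[Section 8.5]{FGQ}. By \eqref{egg}, every element of $Z$ lies in some $Z_i\oplus Z_j$, so $\varepsilon y=0$ for some $i$ and some $0\ne y\in Z_i$. Let $j\ne i$ and $y'\in Z_j\setminus\{0\}$. By \eqref{egg} there is $l\ne i,j$ with $y+y'\notin Z_l^*$. Then $y+y'\in Z_l+Z_m$ for some $m\ne l$, and necessarily $m\ne i,j$. So $\varepsilon y'\in Z_j\cap(Z_l+Z_m)=0$, as required. Apply this to multiplication by $p$, and to the nilpotent maps $z\mapsto[z,g]$ for $g\in G$.
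\end{proof}

\subsection{Recovering the field}
From now on $V$ denotes $G/Z$, and $E_i$ is the image of $A_i$ in it. As the $E_i$ form a spread, $V$ is elementary abelian, and the endomorphisms of $V$ preserving every $E_i$ form a field $K$ \cite{Andre}. Let $\beta:V\times V\to Z$ be the commutator map. Since $p$ is odd, taking $p$th powers gives a homomorphism $V\to Z$. It maps $E_l\le E_i+E_j$ into $Z_l\cap(Z_i+Z_j)=0$, so $G$ has exponent $p$. We may thus identify $G$ with $V\times Z$, with product
\begin{equation}\label{product}
(x,z)(x',z')=\bigl(x+x',\,z+z'+\tfrac12\beta(x,x')\bigr).
\end{equation}

\begin{proposition}\label{field}
The groups $V$ and $Z$ are $\F_q$-spaces in such a way that $\beta$ is $\F_q$-bilinear, the $E_i$ form a regular spread of $\PG(3,q)$, and $Z_i=\beta(E_i,E_i)$. The system $(V,Z,\beta,\{E_i\})$ is determined by $q$ up to isomorphism.
\end{proposition}

\begin{proof}
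Identify the characters of $Z$ with $\F_p$-linear functionals $\chi$, and put $\beta_\chi=\chi\circ\beta$. If $\chi$ is secant for $Z$, then it vanishes on some $Z_i$ but not on $Z_i^*$. Some representation of $G$ over $\chi$ then has $P_i\ne0=P_i^*$. It has degree $q^2$ by Lemma \ref{flat}, so $\beta_\chi$ is nondegenerate.

Let $0\ne x\in E_i$ and $U_x=\{\chi:\beta_\chi(x,V)=0\}$. Every nonzero element of the group $U_x$ is tangent. The map $\chi\mapsto\beta_\chi(x,\cdot)$ sends the annihilator $Z_i^\perp$, of order $q^3$, into the dual of $V/E_i$, of order $q^2$. Its kernel has order at least $q$, and so it equals $(Z_i^*)^\perp$. By the last part of Proposition \ref{central}, the sum of two characters tangent at different indices is not tangent. Hence
\begin{equation}\label{image}
U_x=(Z_i^*)^\perp,\qquad\text{that is,}\qquad\beta(x,V)=Z_i^*.
\end{equation}

Fix two indices $0$ and $\infty$, and put $Y=Z_0^*\cap Z_\infty^*$, so that $Z=Z_0\oplus Y\oplus Z_\infty$. Fix $0\ne x\in E_0$. By \eqref{image}, the map $\beta(x,\cdot)$ takes $E_\infty$ bijectively to $Y$ and takes $E_0$ onto $Z_0$. Its kernel $C(x)$ lies in $E_0$ and has order $q$. For $m\ne0,\infty$, the subgroup $E_m$ is the graph of an isomorphism $M_m:E_0\to E_\infty$. For $u,u'\in E_0$, the element $\beta(u+M_mu,u'+M_mu')$ of $Z_m$ has components
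\begin{equation}\label{components}
\beta(u,u'),\qquad\beta(u,M_mu')-\beta(u',M_mu),\qquad\beta(M_mu,M_mu').
\end{equation}
Since $Z_m$ meets $Z_0^*$ and $Z_\infty^*$ trivially, all three vanish as soon as the first or the last does.

Let $x'\in C(x)$, and define an endomorphism $f_\infty$ of $E_\infty$ by $\beta(x,f_\infty y)=\beta(x',y)$. By \eqref{components}, we have $f_\infty M_mx=M_mx'$ for all $m$. The vectors $M_mx$ exhaust $E_\infty\setminus\{0\}$, so $\beta(y,f_\infty y)=0$ for all $y\in E_\infty$. The maps $f_m=M_m^{-1}f_\infty M_m$ therefore satisfy $f_mx=x'$ and $\beta(u,f_mu)=0$ for all $u\in E_0$.

Let $\varepsilon$ be the difference of two of the $f_m$. Then $\varepsilon x=0$, and polarising $\beta(u,\varepsilon u)=0$ shows that $\varepsilon E_0\le C(x)$. So $|\ker\varepsilon|\ge q$. If $\varepsilon u\ne0$, then $C(\varepsilon u)$ contains $u+\ker\varepsilon$, and hence has order greater than $q$, which is impossible. So all the $f_m$ equal a single map $f_0$. Thus $f=f_0\oplus f_\infty$ lies in $K$ and sends $x$ to $x'$. By \eqref{components} it belongs to
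\[
F=\{f\in K:\beta(y,fy)=0\text{ for all }y\in V\}=\{f\in K:\beta(fy,y')=\beta(y,fy')\text{ for all }y,y'\in V\}.
\]
The second description shows that $F$ is a subfield of $K$. The map $f\mapsto fx$ is a bijection from $F$ to $C(x)$, so $F=\F_q$.

It follows that $\beta_\chi=\Tr\circ B_\chi$ for a unique alternating $F$-bilinear form $B_\chi$ on $V$, where $\Tr$ is the trace from $F$ to $\F_p$. By \eqref{image}, the map $\chi\mapsto B_\chi$ is injective, and it takes $(Z_i^*)^\perp$ onto the one-dimensional space $\mathcal{B}_i$ of alternating forms with $E_i$ in their radical. The groups $(Z_i^*)^\perp$ generate the dual of $Z$, by \eqref{egg}. So the $B_\chi$ form a four-dimensional $F$-space $\mathcal{B}=\sum_i\mathcal{B}_i$, whose degenerate members are exactly those in the $\mathcal{B}_i$. The corresponding solid meets the Klein quadric in $q^2+1$ pairwise non-collinear points, hence in an elliptic quadric. So the spread is regular, and regular spreads are projectively equivalent \cite[Chapters 15 and 17]{Hirschfeld}. Finally, $Z$ is the dual space of $\mathcal{B}$, and $\beta(y,y')$ is evaluation at $(y,y')$.
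\end{proof}

It remains to locate the subgroups $A_i$. This needs one fact about quadratic forms.

\begin{lemma}\label{quadratic}
Let $\kappa$ be a nondegenerate quadratic form on $U=\F_q^2$, and let $L:U\to\F_q$ be additive. If $\kappa+L$ vanishes only at $0$, then $L=0$.
\end{lemma}

\begin{proof}
Let $\psi$ be the canonical additive character of $\F_q$, and let $\langle\,,\rangle$ be the polar form of $\kappa$. Define the additive map $L^*:\F_q\to U$ by $\Tr(cL(u))=\Tr\langle L^*c,u\rangle$. For $c\ne0$ we have $\sum_u\psi(c\kappa(u))=\epsilon q$, where $\epsilon=-1$ if $\kappa$ is anisotropic and $\epsilon=1$ otherwise. Completing the square, the number of zeros of $\kappa+L$ is
\[
1=q+\epsilon\sum_{c\ne0}\psi\bigl(-\kappa(L^*c)/c\bigr).
\]
So $\kappa$ is anisotropic, and $\Tr(\kappa(L^*c)/c)=0$ for all $c\ne0$.

Suppose that $L^*c=\sum_{i=0}^na_ic^{p^i}$ with $n<h$ and $0\ne a_n\in U$. Then $\kappa(L^*c)/c$ is a polynomial in $c$ with exponents $p^i+p^j-1$, where $i\le j\le n$. In base $p$, such an exponent has $i$ digits equal to $p-1$, one digit equal to $1$, and no other nonzero digit. Modulo $c^q-c$, taking $p$th powers permutes the digits cyclically. So the monomial $c^{2p^n-1}$ occurs just once in the reduced form of the trace, with coefficient $\kappa(a_n)\ne0$. This is a contradiction.
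\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There are additive maps $\ell_i:E_i\to Z/Z_i$ such that $A_i=\{(x,z):x\in E_i,\ z\in\ell_i(x)\}$. Let $i,j,l$ be distinct, and identify the one-dimensional space $Z/(Z_i+Z_j+Z_l)$ with $\F_q$. Write $y\in E_l$ as $y_i+y_j$ with $y_i\in E_i$ and $y_j\in E_j$. Define maps from $E_l$ to this quotient by
\[
\kappa(y)=\tfrac12\beta(y_i,y_j),\qquad L(y)=\ell_i(y_i)+\ell_j(y_j)-\ell_l(y).
\]
The nonzero functionals on the quotient are secant, so $\beta$ induces a nondegenerate form for which $E_i,E_j,E_l$ are totally isotropic. The polar form of $\kappa$ is $\beta(y_i,y_j')$, so $\kappa$ is nondegenerate. The condition $A_iA_j\cap A_l=1$ says that $\kappa+L$ vanishes only at $0$. By Lemma \ref{quadratic},
\begin{equation}\label{cocycle}
\ell_l(y)\equiv\ell_i(y_i)+\ell_j(y_j)\pmod{Z_i+Z_j+Z_l}.
\end{equation}

For an additive map $\ell:V\to Z$, the automorphism $(x,z)\mapsto(x,z-\ell(x))$ of $G$ subtracts $\ell$ from every $\ell_i$. Fix three indices $1,2,3$. We may assume that $\ell_1=\ell_2=0$. By \eqref{cocycle}, $\ell_3(y_1+y_2)$ is then represented by $m_1(y_1)+m_2(y_2)$ for additive maps $m_i:E_i\to Z_i$. Subtracting $m_1\oplus m_2$, we may assume that $\ell_3=0$ as well.

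If $Z_l$ is not contained in $\pi=Z_1+Z_2+Z_3$, then by \eqref{cocycle} the values of $\ell_l$ lie in
\[
(Z_1+Z_2+Z_l)\cap(Z_1+Z_3+Z_l)\cap(Z_2+Z_3+Z_l)=Z_l,
\]
so $\ell_l=0$. Such an $l$ exists, and repeating the argument with $1,2,l$ in place of $1,2,3$ deals with the indices in $\pi$. Thus $A_i=E_i\times Z_i$ for all $i$.

By \eqref{product} and Proposition \ref{field}, the group and its Kantor family are determined by $q$ up to isomorphism. The dual of $\h(4,q^2)$ is an elation generalised quadrangle of order $(q^3,q^2)$, so it is the only one.
\end{proof}

\section{Quadrangles of order $(p^2,p^3)$}

A \emph{$1$-system} of $\W(5,q)$ is a set of $q^3+1$ totally isotropic lines $E_i$ with $E_i^\perp\cap E_j=0$ for $i\ne j$. It has the \emph{BLT-property} if no totally isotropic line meets three of its members. Thas \cite{Thas07} proved that for $q$ odd there is only one such $1$-system up to equivalence. It arises by field reduction from the points of the Hermitian curve $\h(2,q^2)$.

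\begin{proof}[Proof of Theorem \ref{second}]
Let $G$ have a Kantor family of type $(p^2,p^3)$, so that $|G|=p^7$ and each $A_i$ is abelian. For a linear character $\chi$, let $n(\chi)$ and $n^*(\chi)$ be the numbers of subgroups $A_i$ and $A_i^*$ in its kernel. By Lemma \ref{types},
\begin{equation}\label{linear}
(n(\chi),n^*(\chi))\in\{(0,0),\,(1,1),\,(p+1,0)\}\qquad(\chi\ne1).
\end{equation}

\emph{The group.} If $G$ were abelian and $1\ne a\in A_i$, then $\sum_\chi(n(\chi)+pn^*(\chi))\chi(a)=p^5+p^3$ would be divisible by $p+1$. So $G$ is nonabelian. Let $\Phi$ be its Frattini subgroup, let $V=G/\Phi$ have dimension $k\le6$, and let $E_i$ and $T_i\ne V$ be the images of $A_i$ and $A_i^*$. An alternating form of rank $2$ on $V$ cannot have every $E_i$ totally isotropic. Indeed, each $E_i$ would lie in one of the $p+1$ hyperplanes on the radical, and \eqref{linear} would give $p^3+1\le(p+1)^2$. Also by \eqref{linear},
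\[
\sum_i\bigl(|V:E_i|-1+p(|V:T_i|-1)\bigr)\le(p+1)(p^k-1).
\]
As $|V:E_i|\ge\max(p,p^{k-2})$ and $p\ge3$, this forces $k\ge5$. If $k=5$, it allows at most $p+1$ indices with $|V:T_i|=p^2$. The others have $|A_i^*\cap\Phi|=p$, and two of them give the same subgroup $N=A_i^*\cap\Phi=A_j^*\cap\Phi$. Then $N$ is normal in $G=A_i^*A_j^*$. The group $G/N$ is generated by two elementary abelian subgroups but is not elementary abelian, so it is nonabelian. Its commutator form has the hyperplane $T_i$ totally isotropic, and so has rank $2$, a contradiction.

Thus $k=6$, and $\Phi=G'$ has order $p$. The same rank argument shows that $\Phi\le A_i^*$ for all $i$. So each $A_i$ embeds in $V$, and $G$, being generated by the $A_i$, has exponent $p$. Write $G=V\times\F_p$ as in \eqref{product}. Then $A_i=\{(y,\ell(y)):y\in E_i\}$ for a function $\ell$ on $\mathcal{O}=\bigcup_iE_i$ which is linear on each $E_i$.

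\emph{The triangles.} For $0\ne y\in E_i$ and $j\ne i$, let $N_j(y)=\{y'\in E_j:y+y'\in\mathcal{O}\}$. On this set put $\alpha(y')=\ell(y+y')-\ell(y)-\ell(y')$. Each element $(y,\ell(y)+c)$ lies outside $A_j^*$, and so in exactly one $A_lA_j$. This says that $\alpha-\frac12\beta(y,\cdot)$ is a bijection from $N_j(y)$ to $\F_p$. Replacing $y$ by its multiples, we see that $\alpha+c\,\beta(y,\cdot)$ is a bijection for every $c\ne0$. So any two elements of $N_j(y)$ agree under $\alpha$ or under $\beta(y,\cdot)$. As $0\in N_j(y)$, one of these two functions vanishes on the whole of $N_j(y)$.

Suppose that $y+y'\in E_l$, where $0\ne y'\in N_j(y)$ and $\beta(y,y')=0$. Then $\alpha(y')\neq0$, so $\beta(y,\cdot)$ vanishes on $N_j(y)$. If $N_j(y)=\langle y'\rangle$, then the preimage of $\langle y,y'\rangle$ is elementary abelian of order $p^3$. Its nontrivial intersections with the $A_m$, together with $\Phi$, are $p+2$ points of $\PG(2,p)$ with no three collinear. This is impossible for odd $p$, so $N_j(y)$ spans $E_j$, and $y\perp E_j$. By symmetry, each element of $N_j(y)$ is orthogonal to $E_i$, and hence $E_i\perp E_j$. Likewise $E_l$ is orthogonal to both. Then $A_iA_jA_l$ is an abelian subgroup of order $p^6$, and $\beta$ has rank $2$, a contradiction.

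Hence $\alpha=0$ and $\beta(y,\cdot)$ is injective on every $N_j(y)$. The hyperplane $y^\perp$ thus contains no $E_j$ other than $E_i$, so it contains $T_i$ by \eqref{linear}. Therefore $T_i=E_i^\perp$. The $p^3+1$ lines $E_i$ remain disjoint modulo the radical of $\beta$, so $\beta$ is nondegenerate. They form a $1$-system with the BLT-property, and by Thas's theorem they are the points of $\h(2,p^2)$.

\emph{The subgroups.} After applying an automorphism of $G$, we may assume that $\ell$ vanishes on three non-collinear points of the curve. Let $X$ be the set of points on which it vanishes. As $\alpha=0$, the set $X$ contains every block of the unital that it meets twice. So $|X|\ge p^2+p+1$. A point outside $X$ would lie on $p^2$ blocks, each meeting $X$ at most once. Hence there is no such point, and $\ell=0$. The Kantor family is therefore unique, and it is that of $\h(4,p^2)$.
\end{proof}

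\section{Some remarks on the proof}

Counting in quotients of the elation group goes back to Frohardt \cite{Frohardt}, and characters were applied to Kantor families and related configurations by Ghinelli \cite{Ghinelli}, among others. Identity \eqref{egg} is a form of the familiar fact that every triad in a quadrangle of order $(s,s^2)$ has $s+1$ centres \cite[1.2.4]{FGQ}.

The proof of Theorem \ref{main} rests on Lemma \ref{flat}: a secant representation that appears just beyond a flat quotient has degree exactly $q^2$. Together with the Jacobi identity, this produces the spread, and the rest of the structure follows. In \cite{BK}, a product argument in the style of Segre determines the invariant of each triangle. Here Lemma \ref{quadratic} plays that role, with a Gauss sum in place of the product.

Several cases remain open. We use that $q$ is odd both in the inequalities and in Lemma \ref{quadratic}, and we have no result for even $q$. The proof of Theorem \ref{second} needs $G'$ to have prime order, so it does not cover order $(q^2,q^3)$ when $q$ is not prime. Nor do we settle order $(q^2,q^2)$, the order arising from special sets. That case contains the problem of whether every pseudo-oval of that order is a pseudo-conic \cite[Open problem 3]{HT}.

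\begin{thebibliography}{99}

\bibitem{Andre} J. Andr\'e, \"Uber nicht-Desarguessche Ebenen mit transitiver Translationsgruppe, \emph{Math. Z.} 60 (1954), 156--186.

\bibitem{BK} J. Bamberg and E. Kealley, Every special set of the Hermitian surface $\h(3,q^2)$ is classical, arXiv preprint, July 2026.

\bibitem{BPS} J. Bamberg, T. Penttila and C. Schneider, Elation generalized quadrangles for which the number of lines on a point is the successor of a prime, \emph{J. Aust. Math. Soc.} 85 (2008), 289--303; arXiv:0709.0800.

\bibitem{BTVM} I. Bloemen, J. A. Thas and H. Van Maldeghem, Elation generalized quadrangles of order $(p,t)$, $p$ prime, are classical, \emph{J. Statist. Plann. Inference} 56 (1996), 49--55.

\bibitem{Frohardt} D. Frohardt, Groups which produce generalized quadrangles, \emph{J. Combin. Theory Ser. A} 48 (1988), 139--145.

\bibitem{Ghinelli} D. Ghinelli, Characterization of some 4-gonal configurations of Ahrens--Szekeres type, \emph{European J. Combin.} 33 (2012), 1557--1573.

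\bibitem{Hachenberger} D. Hachenberger, Groups admitting a Kantor family and a factorized normal subgroup, \emph{Des. Codes Cryptogr.} 8 (1996), 135--143.

\bibitem{Hirschfeld} J. W. P. Hirschfeld, \emph{Finite Projective Spaces of Three Dimensions}, Oxford University Press, 1985.

\bibitem{HT} J. W. P. Hirschfeld and J. A. Thas, Arcs, caps and generalisations in a finite projective space, arXiv:2503.06243.

\bibitem{Kantor} W. M. Kantor, Generalized quadrangles associated with $G_2(q)$, \emph{J. Combin. Theory Ser. A} 29 (1980), 212--219.

\bibitem{FGQ} S. E. Payne and J. A. Thas, \emph{Finite Generalized Quadrangles}, second edition, European Mathematical Society, 2009.

\bibitem{ShultThas} E. E. Shult and J. A. Thas, Constructions of polygons from buildings, \emph{Proc. London Math. Soc.} (3) 71 (1995), 397--440.

\bibitem{Thas07} J. A. Thas, The uniqueness of 1-systems of $W_5(q)$ satisfying the BLT-property, with $q$ odd, \emph{Des. Codes Cryptogr.} 44 (2007), 3--10.

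\bibitem{KThas} K. Thas, Central aspects of skew translation quadrangles, I, arXiv:1406.4002.

\end{thebibliography}

\end{document}
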